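# A Short Proof of the Functional Equation for the Spectral Fourth Moment of Modular Hecke *L*-Functions

Claude

*Autonomous unpublished manuscript*

A spectral average of products of four Hecke $L$-values can be rewritten in terms of similar averages, taken at dual points and with dual weights. Kuznetsov [6] discovered this. The correct statement and the first complete proof are due to Motohashi [8], and we know of no later proof of that statement. Humphries and Khan [3] refer to [8] for their variant of it. Blomer, Li and Miller [2] treat a cuspidal analogue twisted by parity, where the main convergence problem does not arise. The identities of Balkanova and Frolenkov [1] and of Yang [13] have a different shape and longer proofs.

This note gives a shorter proof of Motohashi's theorem, which is stated in Section 7. We keep the arithmetic step of [6] and [8], an application of Estermann's functional equation. The analysis around it is simplified by observing that this step preserves two estimates for the Mellin transform of the test function. The first lets a single textbook sum formula expand both sides of the identity. The second, a difference estimate, makes the dual weights so small that the convexity bound suffices for the analytic continuation.

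**Convention.** We write $u=\sigma+i\tau$ and $e(x)=\exp(2\pi ix)$, and $(\alpha)$ denotes the upward vertical line of abscissa $\alpha$. Implied constants may depend on the test functions and on $\varepsilon$, and are locally uniform in $z\in\mathbb C^4$.

**1.** We begin with the spectrum of $\mathrm{PSL}_2(\mathbb Z)$ and the classical facts to be quoted. Take orthonormal Hecke eigenbases of the Maass cusp forms and of the holomorphic cusp forms of each weight $2k$, with respective expansions
$$\sqrt y\sum_{n\ne0}\varrho(n)K_{i\kappa}(2\pi|n|y)e(nx),\qquad \sum_{n\ge1}n^{k-1/2}\varrho(n)e(n(x+iy)).$$
Every $\kappa$ is real and non-zero, and there are no cusp forms with $k\in\mathcal N=\{1,2,3,4,5,7\}$. We combine these bases and the real line into one measure space:

| $\omega$ | $d\omega$ | $r_\omega$ | $t_\omega(n)$ | $\eta^-_\omega$ |
|---|---|---|---|---|
| Maass form | $\lvert\varrho(1)\rvert^2/\cosh\pi\kappa$ | $\kappa$ | $\varrho(n)/\varrho(1)$ | parity |
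| holomorphic form | $16\Gamma(2k)(4\pi)^{-2k-1}\lvert\varrho(1)\rvert^2$ | $i(\frac12-k)$ | $\varrho(n)/\varrho(1)$ | $0$ |
| $r\in\mathbb R$ | $dr/(\pi\lvert\zeta(1+2ir)\rvert^2)$ | $r$ | $\sum_{ad=n}(a/d)^{ir}$ | $1$ |

Put $\eta_\omega^+=1$, and let $H_\omega(s)$ be the continuation of $\sum t_\omega(n)n^{-s}$. The trivial bound $t_\omega(n)\ll n^{1/2+\varepsilon}$ is uniform in $\omega$, and the Hecke relations give
$$H_\omega(x)H_\omega(y)=\zeta(x+y)\sum_{m,n\ge1}t_\omega(mn)m^{-x}n^{-y}\qquad(\operatorname{Re}x,\operatorname{Re}y>\tfrac32).\tag{1.1}$$
For large $R$ and $|r_\omega|$ we have
$$\int_{|r_\omega|\le R}d\omega\ll R^{2+\varepsilon},\qquad H_\omega(s)\ll|r_\omega|^{\max(0,1-\operatorname{Re}s)+\varepsilon}.\tag{1.2}$$
For the first bound see [7, (2.2.10), (2.3.2)]. The second is the convexity bound, locally uniform in $\operatorname{Re}s>0$; see [5, Chapter 5] and [4, Chapter 8].

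Our only sum formula is Kuznetsov's [5, Theorems 16.5, 16.6], normalized as in [7, Chapter 2]. Suppose that $\varphi\in C^2[0,\infty)$, $\varphi(0)=0$, and $\varphi,\varphi',\varphi''\ll(1+x)^{-2-\delta}$ for some $\delta>0$. Then, for $m,n\ge1$, the Kloosterman sums satisfy
$$\sum_{c\ge1}\frac{S(\pm m,n;c)}c\,\varphi\Big(\frac{4\pi\sqrt{mn}}c\Big)=\int\eta^\pm_\omega\,t_\omega(m)t_\omega(n)\,\varphi^\pm(r_\omega)\,d\omega,\tag{1.3}$$
where
$$\varphi^+(r)=\frac{\pi i}{2\sinh\pi r}\int_0^\infty(J_{2ir}-J_{-2ir})(x)\varphi(x)\frac{dx}x,\qquad \varphi^-(r)=2\cosh\pi r\int_0^\infty K_{2ir}(x)\varphi(x)\frac{dx}x.$$

Put
$$g_s(\nu)=\frac{\Gamma(s+\nu)}{\Gamma(1-s+\nu)}=\frac1\pi\Gamma(s+\nu)\Gamma(s-\nu)\sin\pi(s-\nu).\tag{1.4}$$
We need three integrals from [12, §§13.21, 13.24, 13.41]:
$$\begin{aligned}
\int_0^\infty J_{2\nu}(x)(x/2)^{2s}\frac{dx}x&=\tfrac12g_s(\nu)&&(-\operatorname{Re}\nu<\operatorname{Re}s<\tfrac14),\\
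\int_0^\infty K_{2ir}(x)(x/2)^{2s}\frac{dx}x&=\tfrac14\Gamma(s+ir)\Gamma(s-ir)&&(\operatorname{Re}s>0,\ r\in\mathbb R),\\
\int_0^\infty J_{2\nu}(x)J_{2\mu}(x)\frac{dx}x&=\frac{\sin\pi(\nu-\mu)}{2\pi(\nu^2-\mu^2)}&&(\operatorname{Re}(\nu+\mu)>0).
\end{aligned}\tag{1.5}$$

Finally, for $a\bar a\equiv1\bmod c$, Estermann's function is
$$E(x,y;a/c)=\sum_{m,n\ge1}\frac{e(amn/c)}{m^xn^y}=c^{-x-y}\sum_{m,n=1}^ce(amn/c)\,\zeta(x,m/c)\zeta(y,n/c).\tag{1.6}$$
The Hurwitz zeta-functions continue it, with polynomial growth in vertical strips. Its only poles are $x=1$ and $y=1$, and the residue at $x=1$ is $c^{-y}\zeta(y)$. By [7, Lemma 3.7],
$$\begin{aligned}E(x,y;a/c)={}&\frac1\pi\Big(\frac{2\pi}c\Big)^{x+y-1}\Gamma(1-x)\Gamma(1-y)\\
&\times\Big\{\cos\tfrac\pi2(x-y)\,E(1-x,1-y;\bar a/c)-\cos\tfrac\pi2(x+y)\,E(1-x,1-y;-\bar a/c)\Big\}.\end{aligned}\tag{1.7}$$

**2.** We next define the terms of the functional equation. Let $h$ be even and regular in $|\operatorname{Im}r|<\frac72$, and suppose that in this strip
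$$h(r)\ll(1+|r|)^{-17}.\tag{2.1}$$
This covers all weights allowed in [8]. For $z=(z_1,z_2,z_3,z_4)$ put
$$w=\tfrac12(z_1+z_2+z_3+z_4)-1,\qquad z_j^*=w+1-z_j,\qquad \Pi_\omega(z)=\prod_{j=1}^4H_\omega(z_j).$$
Let $\mathcal H_+(z;g)$, $\mathcal H_0(z;g)$ and $\mathcal C_0(z;g)$ be the parts of $\int\Pi_\omega(z)g(r_\omega)\,d\omega$ coming from the Maass forms, the holomorphic forms and the real line. Let $\mathcal H_-$ be $\mathcal H_+$ with the parity inserted. Thus, whenever no $z_j$ has real part $1$,
$$\mathcal C_0(z;g)=\frac1\pi\int_{-\infty}^\infty\frac{\prod_j\zeta(z_j+ir)\zeta(z_j-ir)}{\zeta(1+2ir)\zeta(1-2ir)}\,g(r)\,dr.\tag{2.2}$$

Following [8], define $\gamma_k$ for $k\in\mathcal N$ by
$$\gamma_k=(-1)^{k-1}\tfrac2\pi(2k-1)h(i(k-\tfrac12))\qquad(k=1,2,3),\tag{2.3}$$
$$\sum_{k\in\mathcal N}(-1)^k\gamma_k(k-\tfrac12)^{2n}=(-1)^n\frac2\pi\int_{-\infty}^\infty r^{2n+1}h(r)\tanh\pi r\,dr\qquad(n=0,1,2).\tag{2.4}$$
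The last line is a Vandermonde system for $\gamma_4,\gamma_5,\gamma_7$. On functions $g(\nu)$ introduce the functional
$$\Lambda[g]=\int_{-\infty}^\infty g(i\rho)\frac{\rho h(\rho)}{\cosh\pi\rho}\,d\rho+\frac{\pi i}2\sum_{k\in\mathcal N}\gamma_k\,g(k-\tfrac12),\tag{2.5}$$
and put $h^{**}(s)=\Lambda[g_s]$ for $\operatorname{Re}s>0$. Section 3 continues this function to $\operatorname{Re}s>-\frac72$.

The residual terms are
$$\mathcal R_0(z;g)=4\sum_{j=1}^4\frac{g(i(z_j-1))}{\zeta(3-2z_j)}\prod_{l\ne j}\zeta(1-z_j+z_l)\zeta(z_j+z_l-1),\tag{2.6}$$
$$\mathcal R_1(z;h)=\frac i{\pi^2}\sum_{j=1}^4\frac{(2\pi)^{2z_j-1}h^{**}(1-z_j)}{\zeta(1+2z_j^*)}\prod_{l\ne j}\zeta(1-z_j+z_l)\prod_{\substack{l<m\\ l,m\ne j}}\zeta(z_l+z_m).\tag{2.7}$$

For the dual weights, put
$$\begin{aligned}
C_+(s)&=\cos\pi\big(s+\tfrac{z_1+z_2}2\big)\cos\pi\big(s+\tfrac{z_3+z_4}2\big)+\cos\tfrac\pi2(z_1-z_2)\cos\tfrac\pi2(z_3-z_4),\\
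C_-(s)&=-\cos\tfrac\pi2(z_1-z_2)\cos\pi\big(s+\tfrac{z_3+z_4}2\big)-\cos\tfrac\pi2(z_3-z_4)\cos\pi\big(s+\tfrac{z_1+z_2}2\big),\\
F_\pm(u)&=\pi^{-4}h^{**}(u-w)\,C_\pm(u-w)\prod_{j=1}^4\Gamma(z_j^*-u),\\
B_+(u,r)&=\Gamma(u+ir)\Gamma(u-ir)\cos\pi u,\qquad B_-(u,r)=\Gamma(u+ir)\Gamma(u-ir)\cosh\pi r.
\end{aligned}$$
Then set
$$\mathcal T_\pm f(r)=\frac12\int_{(1/8)}f(u)B_\pm(u,r)\,du,\qquad\Psi_\pm(z;r)=\mathcal T_\pm F_\pm(r).\tag{2.8}$$
We shall always have $\operatorname{Re}z_j^*>\frac38$ and $|\operatorname{Re}w|<\frac94$. The line $(\frac18)$ serves for $|\operatorname{Im}r|<\frac18$. It also serves for the holomorphic forms, where $B_+(u,i(\frac12-k))=(-1)^k\pi g_u(k-\frac12)$. For the values of $r$ needed in (2.6), a bounded part of the path is bent to keep the poles of $\Gamma(u\pm ir)$ on its left and those of $\Gamma(z_j^*-u)$ on its right. With $u=s+w$, these are the weights (5.7) and (5.21) of [8].

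**Remark.** Formula (3.2) of [8] is printed with $(-1)^k$ where (2.3) has $(-1)^{k-1}$. This is a misprint. The regularity of $h^{**}$ asserted and used there requires the sign in (2.3), as the first computation below shows.

**3.** Fix $\frac52<b<\frac72$, and let $g$ be regular and $O(e^{\pi|\nu|}(1+|\nu|)^{14})$ in $0\le\operatorname{Re}\nu\le b$. Lower the path in (2.5) to $\operatorname{Im}\rho=-b$. For $k\le3$ the pole $\rho=-i(k-\frac12)$ contributes
$$i(-1)^k(2k-1)h(i(k-\tfrac12))\,g(k-\tfrac12),$$
which cancels the $k$th term of the sum. In this lowered form, $\Lambda$ involves only the line $\operatorname{Re}\nu=b$ and the points $\frac72,\frac92,\frac{13}2$. Hence $h^{**}$ is regular for $\operatorname{Re}s>-\frac72$.

For $n=0,1,2$, the functional $\Lambda$ annihilates $\nu^{2n}\sin\pi\nu$ by (2.4). It also annihilates $\nu^{2n}\cos\pi\nu$, since the integrand is then odd and $\cos\pi(k-\frac12)=0$. Thus
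$$\Lambda[\nu^{2n}\sin\pi(s-\nu)]=0\qquad(n=0,1,2).\tag{3.1}$$

We now show that, for $T=|\operatorname{Im}s|\ge2$ and locally uniformly in $|\operatorname{Re}s|<\frac72$,
$$h^{**}(s)\ll T^{2\operatorname{Re}s-4},\qquad h^{**}(s+1)+s^2h^{**}(s)\ll T^{2\operatorname{Re}s-3}.\tag{3.2}$$
Take $b>-\operatorname{Re}s$ and use the lowered form of $\Lambda$. Since $g_{s+1}=(\nu^2-s^2)g_s$, the two expressions are $\Lambda[g_s]$ and $\Lambda[\nu^2g_s]$.

Stirling's formula and the inequality $(1+|x+y|)^\theta\le(1+|x|)^\theta(1+|y|)^{|\theta|}$ give, for all $T\ge0$,
$$g_s(\nu)\ll e^{\pi|\nu|}(1+|\nu|)^8(1+T)^{2\operatorname{Re}s-1}.\tag{3.3}$$
This holds on any fixed vertical line in $0<\operatorname{Re}\nu<\frac72$ and at any fixed $\nu>0$, provided $\operatorname{Re}(s+\nu)>0$. Next write
$$g_s(\nu)=\frac1\pi\Gamma(s)^2\sin\pi(s-\nu)\,P(\nu^2),\qquad P(\xi)=\prod_{n\ge0}\Big(1-\frac\xi{(s+n)^2}\Big)^{-1}.$$
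The factor in front of $P$ also satisfies (3.3). Since $|s+n|\ge T$ and $\sum|s+n|^{-2}\ll1/T$, the product $P$ is regular and uniformly bounded in the disc $|\xi|\le T$.

For $M=2,3$, let $Q_M$ be the Taylor polynomial of $P$ of degree $M-1$. By Cauchy's estimates and Schwarz's lemma, $P-Q_M\ll(|\xi|/T)^M$ inside the disc. Outside it, both $1$ and $Q_M$ are $O((|\xi|/T)^M)$. Hence, for every $\nu$ involved in $\Lambda$,
$$g_s(\nu)=\frac1\pi\Gamma(s)^2\sin\pi(s-\nu)\,Q_M(\nu^2)+O\big(e^{\pi|\nu|}(1+|\nu|)^{8+2M}\,T^{2\operatorname{Re}s-1-M}\big).$$
Multiply by $\nu^{6-2M}$ and apply $\Lambda$. The first term disappears by (3.1), and the error is integrable by (2.1). The cases $M=3$ and $M=2$ give (3.2).

Both estimates pass to the dual side. For large $|\tau|$,
$$F_\pm(u)\ll|\tau|^{-2\sigma-4},\qquad u^2F_\pm(u)\pm F_\pm(u-1)\ll|\tau|^{-2\sigma-3},\tag{3.4}$$
as long as the arguments of $h^{**}$ have real parts in $(-\frac72,\frac72)$. For $F_-$ this is clear, because it decays exponentially.

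For $F_+$, write $F_+(u)=G(u)h^{**}(s)$ with $s=u-w$. Stirling's formula and $\sum z_j^*=2w+2$ give $G(u)\ll|\tau|^{2\operatorname{Re}w-4\sigma}$, and the first bound follows. Since $C_+$ has period $1$,
$$G(u-1)=G(u)\prod_j(z_j^*-u)=G(u)\big(u^2(s-1)^2+O(|\tau|^3)\big).$$
Therefore
$$u^2F_+(u)+F_+(u-1)=G(u)\Big(u^2\big\{h^{**}(s)+(s-1)^2h^{**}(s-1)\big\}+O\big(|\tau|^3|h^{**}(s-1)|\big)\Big),$$
and (3.2) at $s-1$ gives the second bound.

**4.** We turn to the transforms $\mathcal T_\pm$. Suppose that $f$ is regular and $O((1+|\tau|)^{-2\sigma-3})$ in $-\frac34\le\sigma\le\frac18$. We claim that
$$\mathcal T_\pm f(r_\omega)\ll(1+|r_\omega|)^{-5/2}\qquad(\eta_\omega^\pm\ne0).\tag{4.1}$$
Only large $|r_\omega|$ need be considered. Move the line in (2.8) to $(-\frac34)$.

For real $r\ge1$, the poles $u=\pm ir$ contribute $O(r^{-7/2})$. By Stirling's formula the new integral is
$$\ll\int_0^\infty(1+\tau)^{-3/2}(1+\tau+r)^{-5/4}(1+|\tau-r|)^{-5/4}\,d\tau\ll r^{-5/2},$$
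as one sees on splitting at $\tau=r/2$. For a holomorphic form no pole is crossed, and $g_u(k-\frac12)\ll k^{-5/2}$ on the new line. This proves (4.1).

Call $f$ *admissible* if it is regular and $O((1+|\tau|)^{-2\sigma-4})$ in $|\sigma|\le\frac54$. For such $f$ put
$$\varphi_f(x)=\int_{(\sigma)}f(u)(x/2)^{2u}\,du.$$
Differentiate $n\le2$ times under the integral sign, first with $\sigma=\frac54$ and then with $\sigma=\frac n2-\frac54$. Both integrals converge absolutely, so
$$\varphi_f^{(n)}(x)\ll\min(x^{5/2-n},x^{-5/2}).$$
Thus (1.3) applies to $\varphi_f$. Taking $\sigma=\frac18$ and using (1.4), (1.5) and Fubini's theorem, we find $\varphi_f^\pm=\mathcal T_\pm f$.

Now let all $\operatorname{Re}z_j>\frac32$, write $\mathbf n^{-z}=\prod n_j^{-z_j}$, and define
$$\mathcal K_\pm(z;f)=\zeta(z_1+z_2)\zeta(z_3+z_4)\sum_{c\ge1}\frac1c\sum_{\mathbf n\in\mathbb N^4}\mathbf n^{-z}S(\pm n_1n_2,n_3n_4;c)\,\varphi_f\Big(\frac{4\pi}c\sqrt{n_1n_2n_3n_4}\Big).\tag{4.2}$$
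This converges absolutely, by $|S|\le c$ and $\varphi_f(x)\ll x^{1+\varepsilon}$. Apply (1.3) to the sum over $c$, and then sum over $\mathbf n$ by (1.1). The interchange is justified by (4.1) and (1.2). For every admissible $f$ we obtain
$$\mathcal K_\pm(z;f)=\int\eta_\omega^\pm\,\Pi_\omega(z)\,\mathcal T_\pm f(r_\omega)\,d\omega.\tag{4.3}$$

**5.** In this section we prove the functional equation under the conditions
$$\operatorname{Re}z_j>\tfrac32,\qquad\operatorname{Re}z_j^*>\tfrac32,\qquad\operatorname{Re}w<\tfrac94,\qquad z_j\ne z_l\quad(j\ne l).\tag{5.1}$$
They imply $\operatorname{Re}z_j<2$. By (3.2) and (3.4), the functions $f(u)=\pi^{-2}h^{**}(-u)$ and $F_\pm$ are all admissible.

We first compute $\mathcal T_+f$. Place the path of $\Lambda$ on $\operatorname{Im}\rho=-\frac14$. Mellin inversion in (1.5) gives
$$J_{2\nu}(x)=\frac1{2\pi i}\int_{(-1/8)}g_s(\nu)(x/2)^{-2s}\,ds.$$
Hence, by (3.3), $\varphi_f(x)=\frac{2i}\pi\Lambda[J_{2\nu}(x)]$ and $J_{2\nu}(x)\ll e^{\pi|\nu|}(1+|\nu|)^8x^{1/4}$.

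For fixed $r=r_\omega\ne0$ the kernel defining $\varphi^+(r)$ is $O(\min(1,x^{-1/2}))$, so we may take the transform inside $\Lambda$. For real $r$ and for $r=i(\frac12-k)$ alike, the third integral in (1.5) gives
$$(J_{2\nu})^+(r)=\frac{\cos\pi\nu}{2(\nu^2+r^2)}.$$
This vanishes at the six point masses of $\Lambda$, because no cusp form has $k\in\mathcal N$. Consequently
$$\mathcal T_+f(r)=\frac i\pi\int_{\operatorname{Im}\rho=-1/4}\frac{\rho h(\rho)}{r^2-\rho^2}\,d\rho.$$
The integrand is odd, so the integral is $\pi i$ times the sum of the residues in $|\operatorname{Im}\rho|<\frac14$. Thus $\mathcal T_+f(r)=h(r)$ for real $r$, while $\mathcal T_+f(r_\omega)=0$ for holomorphic forms. Three applications of (4.3) now give
$$\begin{aligned}
\mathcal K_+(z;f)&=(\mathcal H_++\mathcal C_0)(z;h),\\
\mathcal K_+(z^*;F_+)&=(\mathcal H_++\mathcal H_0+\mathcal C_0)(z^*;\Psi_+(z;\cdot)),\\
\mathcal K_-(z^*;F_-)&=(\mathcal H_-+\mathcal C_0)(z^*;\Psi_-(z;\cdot)).
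\end{aligned}\tag{5.2}$$

We compare the left sides as in [6] and [8]. For fixed $c$, the sum over $\mathbf n$ in $\mathcal K_+(z;f)$ equals
$$\int_{(0)}\pi^{-2}h^{**}(s)\Big(\frac{2\pi}c\Big)^{-2s}\sum_{\substack{a\bmod c\\(a,c)=1}}E(z_1+s,z_2+s;a/c)\,E(z_3+s,z_4+s;\bar a/c)\,ds.\tag{5.3}$$
On the line where $u=s+w$ has real part $0$, (1.7) turns the integrand into the absolutely convergent series
$$\sum_\pm F_\pm(u)\sum_{\mathbf n\in\mathbb N^4}\mathbf n^{-z^*}S(\pm n_1n_2,n_3n_4;c)\Big(\frac{2\pi}c\sqrt{n_1n_2n_3n_4}\Big)^{2u}.$$
At infinity the integrand is $O(|s|^{-4})$ on both lines, hence between them by the Phragmén–Lindelöf principle. So we may move (5.3) to the second line. Since $z_1+z_2=z_3^*+z_4^*$ and $z_3+z_4=z_1^*+z_2^*$, the shifted integrals contribute $\mathcal K_+(z^*;F_+)+\mathcal K_-(z^*;F_-)$ to $\mathcal K_+(z;f)$.

The shift crosses the four simple poles $s=1-z_j$. Put $v=z_1+z_2$, $x=1-z_1+z_3$ and $y=1-z_1+z_4$. The pole $s=1-z_1$ contributes
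$$\frac i{\pi^2}(2\pi)^{2z_1-1}h^{**}(1-z_1)\,\zeta(1-z_1+z_2)\,\zeta(z_3+z_4)$$
multiplied by
$$\zeta(v)\sum_{c\ge1}c^{-v}\sum_{\substack{a\bmod c\\(a,c)=1}}E(x,y;a/c)=\frac{\zeta(x)\zeta(y)\zeta(x+v-1)\zeta(y+v-1)}{\zeta(x+y+v-1)}.\tag{5.4}$$
To verify (5.4), fix $v$ with $\operatorname{Re}v>3$. For $\operatorname{Re}x,\operatorname{Re}y>1$, both sides equal $\sum_{m,n}m^{-x}n^{-y}\sum_{d\mid mn}d^{1-v}$, by two identities of Ramanujan [11, (1.5.4), (1.3.3)]. The equality extends to $\operatorname{Re}x,\operatorname{Re}y>\frac12$ with $x,y\ne1$, which covers our case. Indeed, there (1.6) and $\zeta(x,\alpha)\ll\alpha^{-\operatorname{Re}x}$ give $E\ll c$ locally uniformly.

This pole therefore yields the first term of (2.7), and the other three follow by symmetry. We have proved, under (5.1), that
$$\mathcal K_+(z;f)=\mathcal R_1(z;h)+\mathcal K_+(z^*;F_+)+\mathcal K_-(z^*;F_-).\tag{5.5}$$

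**6.** It remains to continue (5.5), written spectrally by means of (5.2). From (3.4) and (4.1) we have $\Psi_\pm(z;r_\omega)\ll|r_\omega|^{-5/2}$.

If $\operatorname{Re}w<\frac74$, we can gain two more powers. The kernels satisfy
$$r^2B_\pm(u,r)=-u^2B_\pm(u,r)\mp B_\pm(u+1,r).$$
Insert this in (2.8). In the second term replace $u$ by $u-1$, and move the line back from $(\frac98)$ to $(\frac18)$. No pole is crossed, and the integrand is $O(|\tau|^{-3})$. Hence
$$r^2\Psi_\pm(z;r)=-\mathcal T_\pm\big[u^2F_\pm(u)\pm F_\pm(u-1)\big](r).$$
By (3.4), the function in brackets satisfies the hypothesis of (4.1). Therefore
$$\Psi_\pm(z;r_\omega)\ll|r_\omega|^{-9/2}\qquad(\operatorname{Re}w<\tfrac74,\ \eta_\omega^\pm\ne0).\tag{6.1}$$

Fix a point $p$ of the tube
$$\mathcal U=\big\{z\in\mathbb C^4:\ |\operatorname{Re}z_j-\tfrac12|<\tfrac1{40}\ \ (1\le j\le4)\big\}.$$
Suppose for now that the four numbers $|\operatorname{Im}p_j|$ are distinct and non-zero, and likewise the four numbers $|\operatorname{Im}p_j^*|$. We continue in a single variable $\lambda$, putting
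$$z_j=p_j+\lambda,\qquad\text{so that}\qquad z_j^*=p_j^*+\lambda.$$
Here $\lambda$ lies in a thin complex neighbourhood of the segment $[0,\frac{21}{20}]$. We have
$$\operatorname{Re}z_j^*>\tfrac9{20}+\operatorname{Re}\lambda,\qquad|\operatorname{Re}w-2\operatorname{Re}\lambda|<\tfrac1{20}.$$
In particular, (5.1) holds near $\lambda=\frac{21}{20}$.

Near $[0,\frac12]$, (1.2) gives $\Pi_\omega(z^*)\ll|r_\omega|^{11/5}$, and (6.1) applies. Near $[\frac12,\frac{21}{20}]$, it gives $\Pi_\omega(z^*)\ll|r_\omega|^{1/5}$, and we use the exponent $-\frac52$. In both cases
$$\Pi_\omega(z^*)\Psi_\pm(z;r_\omega)\ll|r_\omega|^{-23/10}$$
for large $|r_\omega|$, and this is integrable by (1.2). The same bound holds for $\Pi_\omega(z)h(r_\omega)$ with $r_\omega$ real. So the sums $\mathcal H$ in (5.2) are regular along the whole segment. The integrals $\mathcal C_0$ are regular except where a pole of the integrand meets the real line.

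To pass those points, let $(y,g)$ stand for either $(z,h)$ or $(z^*,\Psi_++\Psi_-)$. In both cases $g$ is even in $r$ and regular in $(\lambda,r)$ for $|\operatorname{Im}r|<\frac18$. Suppose that $\operatorname{Re}y_j=1$ at a real point $\lambda_0$. Indent the path in (2.2) by small semicircles, below $r=i(y_j-1)$ and above $r=-i(y_j-1)$. By our choice of $p$ these poles are simple and separate from the others. No zero of the denominator interferes, because $\zeta$ does not vanish on the line $(1)$.

The indented integral is regular near $\lambda_0$ and equals $\mathcal C_0(y;g)$ when $\operatorname{Re}y_j>1$. When $\operatorname{Re}y_j<1$, it equals $\mathcal C_0(y;g)$ plus two equal residue contributions, each of which is
$$\frac{2g(i(y_j-1))}{\zeta(3-2y_j)}\prod_{l\ne j}\zeta(1-y_j+y_l)\zeta(y_j+y_l-1).$$
If several $j$ share the same $\lambda_0$, we make the indentations simultaneously.

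These contributions and $\mathcal R_1$ are meromorphic along the whole segment. For $g=\Psi_++\Psi_-$, note that the poles $z_j^*-1-n$ and $1-z_j^*-n$ never meet the poles $z_l^*+m$ $(m,n\ge0)$, so the bent path in (2.8) can always be drawn. Thus $\mathcal C_0(y;g)$ arrives at $\lambda=0$ as $(\mathcal C_0+\mathcal R_0)(y;g)$.

**7.** We have obtained (7.1) below on a dense subset of $\mathcal U$. The bounds of Section 6 are locally uniform in $z$, so every term $\mathcal H$ and $\mathcal C_0$ is regular in $\mathcal U$. The residual terms are meromorphic there: for $\Psi_\pm(z;i(z_j^*-1))$, straighten the path to $(\frac18)$ across the single pole $u=1-z_j^*$. This proves Motohashi's theorem.

**Theorem.** *Let $h$ be even, regular and $O((1+|r|)^{-17})$ in $|\operatorname{Im}r|<\frac72$. Then throughout the neighbourhood $\mathcal U$ of $(\frac12+i\mathbb R)^4$,*
$$\begin{aligned}
(\mathcal H_++\mathcal C_0+\mathcal R_0-\mathcal R_1)(z;h)={}&\mathcal H_+(z^*;\Psi_+(z;\cdot))+\mathcal H_-(z^*;\Psi_-(z;\cdot))+\mathcal H_0(z^*;\Psi_+(z;\cdot))\\
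&+(\mathcal C_0+\mathcal R_0)(z^*;(\Psi_++\Psi_-)(z;\cdot)).
\end{aligned}\tag{7.1}$$
*All spectral sums and integrals converge absolutely and locally uniformly. The three residual terms are meromorphic, and their singularities cancel in* (7.1).

**Concluding Remark.** Several ingredients are borrowed. The function $h^{**}$ and the statement of the first bound in (3.2) come from [8], where the device is traced through Kuznetsov to Murty [9]. That bound is also taken as a hypothesis in [3, Theorem 3.1]. The computation (5.3)–(5.5) is that of [6] and [8]. The evaluation of $\mathcal T_+f$ is a case of the Sears–Titchmarsh inversion [10]. The recurrence for $B_\pm$ is the Mellin form of Bessel's differential equation, a familiar means of estimating Bessel transforms.

The savings come from two places. First, one class of test functions contains both $f$ and $F_\pm$ and fits the version of (1.3) given in [5]. In [8] the dual test function does not appear to fit the version given in [7]. The expansions (5.2) are obtained there from the spectral-to-Kloosterman formula, Petersson's formula, Weil's bound, the spectral expansion of the Kloosterman zeta-function and the opposite-sign formula. Here they are three instances of (4.3), and no diagonal term occurs.

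Second, the difference estimate in (3.4) improves the bound $\Psi_+\ll|r|^{-4}$ of [8], with which the convexity bound just fails, to (6.1). This removes the large sieve estimates for the fourth moments and the eighth moment estimate for $\zeta$. The continuation then needs only one variable and small indentations of the real line. The auxiliary integrals $\Xi_1,\Xi_2$ of [8], its polygonal contours and its residues at the zeros of $\zeta$ are not required.
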